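\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=2.7cm,right=2.7cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{theoremA}{Theorem A}

\newcommand{\R}{\mathbb R}
\newcommand{\hM}{\widehat M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title[The sharp growth condition for normalized solutions]{Normalized solutions to planar Kirchhoff type equations: the sharp growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
\[
-M\left(\int_{\R^2}|\nabla u|^2\dd x\right)\Delta u+\lambda u=f(u)\quad\text{in }\R^2
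\]
under the constraint $\|u\|_2=c$. Here $M$ is any continuous function with positive infimum, and $f\ge0$ is continuous, mass supercritical at the origin and of exponential critical growth with exponent $\alpha$. We prove that a mountain pass type solution exists for every $c>0$ if and only if the primitive $F$ of $f$ satisfies
\[
\limsup_{t\to+\infty}t^4e^{-\alpha t^2}F(t)=+\infty .
\]
No Ambrosetti--Rabinowitz condition, no monotonicity and no growth restriction on $M$ is required. If the upper limit is finite and $f$ satisfies a regularity condition, then there is no solution of small mass at all. An example shows that this last condition cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Background}
In Kirchhoff's model of a vibrating string, the tension depends on the total elongation. The stationary equations derived from it therefore carry a nonlocal coefficient. We consider
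\begin{equation}\label{eq}
-M\left(\int_{\R^2}|\nabla u|^2\dd x\right)\Delta u+\lambda u=f(u)\quad\text{in }\R^2,
\end{equation}
where $\lambda\in\R$ is part of the unknown, together with the constraint
\begin{equation}\label{mass}
u\in S_c:=\left\{u\in H^1(\R^2):\|u\|_2=c\right\}.
\end{equation}
The solutions, called normalized solutions, are the critical points on $S_c$ of
\[
I(u)=\frac12\hM(\|\nabla u\|_2^2)-\int_{\R^2}F(u)\dd x,\qquad \hM(t)=\int_0^tM,\quad F(t)=\int_0^tf .
\]
Throughout the paper $f(t)=0$ for $t\le0$, and
\begin{itemize}
\item[$(f_1)$] $f$ is continuous and nonnegative, and $f(t)=o(t^3)$ as $t\to0^+$;
\item[$(f_2)$] $\lim_{t\to+\infty}t^{-2}\log f(t)=\alpha\in(0,+\infty)$.
\end{itemize}
Condition $(f_2)$ is the usual exponential critical growth.

The mountain pass approach to normalized solutions goes back to Jeanjean \cite{J}. For general subcritical nonlinearities see \cite{JL}, and \cite{Z} for the Kirchhoff case. Exponential critical growth with $M\equiv1$ was treated by Alves, Ji and Miyagaki \cite{AJM} and by Chang, Liu and Yan \cite{CLY}, who control the minimax level by assuming $f(t)\ge\mu t^{p-1}$ with $\mu$ large. Zhang, Zhang and Zhong \cite{ZZZ} replaced this by a condition at infinity in the spirit of de Figueiredo, Miyagaki and Ruf \cite{dMR}, and allowed a nonlocal term. Their planar result, in which $\lambda$ has the opposite sign, is the closest to ours. It uses the following hypotheses.
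\begin{itemize}
\item[$(M_1)$] $M$ is continuous, increasing and $C^1$ near $+\infty$, and $M(0)>0$.
\item[$(M_2)$] For some $\theta>0$, the function $\hM(t)-\frac{tM(t)}{\theta+1}$ is nonnegative and tends to $+\infty$ with $t$.
\item[$(f_3)$] $\liminf_{t\to+\infty}te^{-\alpha t^2}f(t)>0$.
\item[$(f_4)$] $tf(t)\ge(2\theta+4)F(t)$ for $t\ge0$.
\item[$(f_5)$] $F(t)=o(tf(t))$ as $t\to+\infty$.
\end{itemize}

\begin{theoremA}[{\cite[Theorem 1.1]{ZZZ}}]
Under $(M_1)$--$(M_2)$ and $(f_1)$--$(f_5)$, for every $c>0$ the mountain pass level of $I|_{S_c}$ is attained by a solution of \eqref{eq}--\eqref{mass} with $\lambda>0$.
\end{theoremA}

Later work on the Schr\"odinger case includes \cite{CRTY} and the mass-mixed problem of \cite{CHTZ}, where $(f_3)$ and $(f_5)$ are again assumed. Condition $(f_3)$ gives $F(t)\ge C^{-1}t^{-2}e^{\alpha t^2}$ for large $t$, and one might expect this rate to be optimal. Indeed, Ibrahim, Masmoudi and Nakanishi \cite{IMN} proved that $t^{-2}e^{\alpha t^2}$ is the exact growth in the Trudinger--Moser inequality on $\R^2$, and that it is the borderline for ground states to exist at every fixed frequency $\lambda$; see also \cite{IMNS}. We are not aware of a necessary and sufficient condition for the problem with fixed mass.

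We show that the borderline for fixed mass is $t^{-4}e^{\alpha t^2}$. We also show that $(M_2)$, $(f_4)$, $(f_5)$, and the monotonicity and differentiability in $(M_1)$, can all be removed.

\subsection{Main results}
Our only assumption on the nonlocal term is
\begin{itemize}
\item[$(M)$] $M\in C([0,+\infty))$ and $M_0:=\inf M>0$.
\end{itemize}
Put
\[
\sigma:=\frac{4\pi}{\alpha},\qquad \ell:=\limsup_{t\to+\infty}t^4e^{-\alpha t^2}F(t)\in[0,+\infty].
\]
The mountain pass level is
\[
\gamma_c:=\inf\Big\{\max_{[0,1]}I\circ p:\ p\in C([0,1],S_c),\ \|\nabla p(0)\|_2^2\le\kappa,\ I(p(1))\le0\Big\},
\]
with $\kappa>0$ small. By Lemma \ref{l:mp} it does not depend on $\kappa$, and it equals the radial level used in \cite{ZZZ}. Let $K$ be the cone of nonnegative, radial, radially nonincreasing functions in $H^1(\R^2)$. The \emph{potential well} $\cW_c$ is the path component of $\{u\in K\cap S_c:I(u)<\gamma_c\}$ that contains the functions with $\|\nabla u\|_2^2\le\kappa$. We say that a solution $u$ is of \emph{mountain pass type} if $I(u)=\gamma_c$ and $u\in\overline{\cW_c}$.

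In some statements we use the following regularity condition at infinity.
\begin{itemize}
\item[$(f_6)$] There is $k\ge0$ such that $tf(t)\ge(2\alpha t^2-k)F(t)$ for large $t$.
\end{itemize}
It says that $t^ke^{-\alpha t^2}F(t)$ is eventually nondecreasing for some $k$.

\begin{theorem}\label{t:main}
Assume $(M)$, $(f_1)$ and $(f_2)$. The following are equivalent.
\begin{itemize}
\item[(i)] $\ell=+\infty$.
\item[(ii)] $\gamma_c<\frac12\hM(\sigma)$ for every $c>0$.
\item[(iii)] For every $c>0$, problem \eqref{eq}--\eqref{mass} has a positive solution of mountain pass type, with $\lambda>0$.
\end{itemize}
If moreover $f\in C^1$ and $(f_6)$ holds, they are also equivalent to
\begin{itemize}
\item[(iv)] For every $c>0$, problem \eqref{eq}--\eqref{mass} has a solution.
\end{itemize}
\end{theorem}

This follows from the next two theorems.

\begin{theorem}\label{t:ex}
Assume $(M)$, $(f_1)$ and $(f_2)$.
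\begin{itemize}
\item[(i)] The function $c\mapsto\gamma_c$ is nonincreasing and $0<\gamma_c\le\frac12\hM(\sigma)$. The last inequality is strict for all large $c$, and whenever $c^2\ell>\sigma M(\sigma)/(e\alpha^3)$.
\item[(ii)] Suppose that $\ell>0$ or that $M$ is nondecreasing. If $\gamma_c<\frac12\hM(\sigma)$, then \eqref{eq}--\eqref{mass} has a positive solution of mountain pass type, with $\lambda>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:non}
Assume $(M)$, $(f_1)$, $(f_2)$ and $\ell<+\infty$.
\begin{itemize}
\item[(i)] For each $S>0$ there is $c_S>0$ such that every radial solution with $c<c_S$ and $\|\nabla u\|_2^2\le S$ satisfies $I(u)>\frac12\hM(\sigma)$.
\item[(ii)] If $(f_6)$ holds, then for small $c$ there is no radial solution. If also $f\in C^1$, then for small $c$ there is no solution at all.
\item[(iii)] With or without $(f_6)$, for small $c$ we have $\gamma_c=\frac12\hM(\sigma)$ and there is no solution of mountain pass type.
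\end{itemize}
\end{theorem}

Without $(f_6)$, statement (iv) of Theorem \ref{t:main} does not imply the others.

\begin{proposition}\label{p:ex}
Let $M\equiv1$. There is $f\in C^1$ satisfying $(f_1)$, $(f_2)$ and $\ell=0$ such that \eqref{eq}--\eqref{mass} has a positive solution for every $c>0$.
\end{proposition}

\begin{remark}
Since $(M_1)$ implies $(M)$ and $(f_3)$ implies $\ell=+\infty$, Theorem \ref{t:main} contains Theorem A. As an example take
\[
f(t)=\frac{t^4}{(1+t)^{4+b}}\,e^{\alpha t^2},\qquad b\in\R,
\]
which satisfies $(f_6)$. Condition $(f_3)$ means $b\le1$. By Theorem \ref{t:main}, every mass is attained if and only if $b<3$.
\end{remark}

\begin{remark}
Under $(M_2)$ and $(f_4)$, the Nehari and Pohozaev identities give $2I(u)\ge\hM(s)-\frac{sM(s)}{\theta+1}$, with $s=\|\nabla u\|_2^2$, for every solution $u$. In that case Theorem \ref{t:non} shows that, for $\ell<+\infty$ and small $c$, no radial solution has energy $\gamma_c$, whether or not it lies in $\overline{\cW_c}$. We do not determine the exact range of masses when $\ell<+\infty$.
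\end{remark}

The main difficulty in Theorem \ref{t:ex} is compactness. Without $(M_2)$, $(f_4)$ and $(f_5)$, the usual arguments give neither the boundedness of Palais--Smale sequences, nor the convergence of $\int F(u_n)$, nor a sign for the energy of the weak limit. We prove instead that the \emph{whole potential well} is bounded and does not concentrate. The tool is a family of reparametrizations of $\log|x|$. It includes the maps $u(|x|)\mapsto u(|x|^\beta)$ which, with a normalizing factor, are known from the study of the Trudinger--Moser inequality \cite{AdT}. Theorem \ref{t:non} rests on estimates for the radial equation. For the Dirichlet problem, ODE methods were used in \cite{AP,dR}.

Section \ref{s:ex} contains the proof of Theorem \ref{t:ex}. The other results are proved in Section \ref{s:non}.

\vskip0.1in
\noindent{\bf Notations:}
\begin{itemize}
\item $s(u):=\|\nabla u\|_2^2$, $m(u):=\|u\|_2^2$ and $K^*:=K\setminus\{0\}$.
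\item $B_\rho$ is the disc of radius $\rho$ about the origin. For radial $u$ we write $u(r)$, $r=|x|$.
\item Integrals without a domain are taken over $\R^2$, or over $\R$ if the variable is $y$.
\item $C$ is a positive constant that may change from line to line.
\end{itemize}

\section{The existence of solutions}\label{s:ex}

From now on $(M)$, $(f_1)$ and $(f_2)$ hold. Note that $t^{-2}\log F(t)\to\alpha$ as well. By the Trudinger--Moser inequality \cite{Cao}, $I$ is of class $C^1$ on $H^1(\R^2)$. For $u\in K$, monotonicity and the Cauchy--Schwarz inequality give
\begin{equation}\label{rad}
u(r)\le\frac{\|u\|_2}{\sqrt\pi\,r},\qquad
u(r)\le u(\rho)+\Big(\frac1{2\pi}\log\frac\rho r\int_{B_\rho}|\nabla u|^2\Big)^{1/2}\quad(r<\rho).
\end{equation}
In particular $u(r)^2=o(\log\frac1r)$ as $r\to0$.

\begin{lemma}\label{l:conv}
Let $u_n\in K$ and $u_n\rightharpoonup u_0$ in $H^1(\R^2)$.
\begin{itemize}
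\item[(i)] If $T_n\to T\in[0,+\infty)$, then $\int F(\min\{u_n,T_n\})\to\int F(\min\{u_0,T\})$.
\item[(ii)] If $\limsup\int_{B_\rho}|\nabla u_n|^2<\sigma$ for some $\rho>0$, then $f(u_n)+F(u_n)\le Cr^{\eps-2}$ in $B_\rho$ for some $\eps>0$ and all large $n$. Moreover $\int F(u_n)\to\int F(u_0)$, and both $\int f(u_n)u_n$ and $\int f(u_n)u_0$ tend to $\int f(u_0)u_0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $u_n\to u_0$ locally uniformly away from the origin. By \eqref{rad} and $(f_1)$, all the integrands are bounded by $Cr^{-4}$ outside any fixed disc. The pointwise bound in (ii) follows from \eqref{rad} and $(f_2)$. Dominated convergence gives the rest.
\end{proof}

\subsection{Mountain pass structure}
For $u\in H^1(\R^2)\setminus\{0\}$ define
\[
Q(u):=\frac{2\int F(u)}{m(u)},\qquad J(u)=J_c(u):=\hM(s(u))-c^2Q(u),\qquad d=d_c:=2\gamma_c .
\]
The quotient $Q$ is the one studied in \cite{IMN}. The functionals $s$, $Q$ and $J$ are invariant under the dilations $u\mapsto u(\tau\,\cdot)$, and $J=2I$ on $S_c$. The map $u\mapsto u(c^{-1}\|u\|_2\,\cdot)$ is a continuous retraction onto $S_c$. Hence $d$ is the infimum of $\max J$ over all paths in $H^1(\R^2)\setminus\{0\}$ from $\{s\le\kappa\}$ to $\{J\le0\}$. We call such paths admissible; some are constructed in Lemma \ref{l:level}. We also have
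\begin{equation}\label{dQ}
Q'(u)\phi=\frac2{m(u)}\int\big(f(u)-Q(u)u\big)\phi .
\end{equation}

\begin{lemma}\label{l:mp}
For small $\kappa$, the level $d$ does not depend on $\kappa$, and $0<J<d$ on $\{0<s\le\kappa\}$. The level is unchanged if only paths in $K^*$ are admitted. It does not increase when $c$ or $F$ is increased.
\end{lemma}

\begin{proof}
For $\eps>0$ we have $F(t)\le\eps t^4+C_\eps t^6e^{2\alpha t^2}$. Let $u\in K$ with $m(u)=1$ and $s(u)$ small. By \eqref{rad}, $u\le1$ outside $B_1$ and $\int_{B_1}e^{4\alpha u^2}\le C$. The Gagliardo--Nirenberg inequality $\|u\|_p^p\le C_p\,s(u)^{\frac{p-2}2}m(u)$ then gives
\[
\int F(u)\le\eps\|u\|_4^4+C_\eps\big(\|u\|_6^6+\|u\|_{12}^6\big)\le C\eps s(u)+C_\eps s(u)^2 .
\]
By dilation and rearrangement, $Q(u)=o(s(u))$ uniformly as $s(u)\to0$. Choose $\kappa$ so that $\frac34M(0)s\le J\le\frac54M(0)s$ whenever $s\le2\kappa$. Every admissible path crosses $\{s=2\kappa\}$, so $d\ge\frac32M(0)\kappa$. A path starting at $u$ can be extended by $\theta u$, $\theta\in[\theta_0,1]$, without changing its maximum. This proves the first assertion, and the last one follows from it.

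Let $p$ be admissible, and let $q(\tau)\in K^*$ be the Schwarz rearrangement of $|p(\tau)|$. Then $q$ is continuous in $L^2$. Let $q_n$ be the piecewise affine path that agrees with $q$ at the points $j/n$. It is an admissible path in $K^*$. If $\tau_n\to\tau$, then $q_n(\tau_n)\to q(\tau)$ in $L^2$, and $\limsup s(q_n(\tau_n))\le s(p(\tau))$ by convexity and the P\'olya--Szeg\H{o} inequality. Fatou's lemma gives $\limsup J(q_n(\tau_n))\le J(p(\tau))$. Thus $\limsup\max J\circ q_n\le\max J\circ p$.
\end{proof}

Let $\cW$ be the path component of $\{u\in K^*:J(u)<d\}$ that contains the convex set $K^*\cap\{s\le\kappa\}$. It is dilation invariant and open in $K^*$, and $\cW\cap S_c=\cW_c$. By the definition of $d$,
\begin{equation}\label{well}
0<J<d\ \text{ on }\cW,\qquad J=d\ \text{ on the boundary of $\cW$ in }K^*.
\end{equation}
A path in $K^*$ that starts in $\cW$, and along which $J<d$, stays in $\cW$.

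The next lemma shows that the cone is a natural constraint.

\begin{lemma}\label{l:cone}
Let $u\in K^*$, $\mu\ge0$, $\lambda>0$ and $g(t)=f(t)-\lambda t$. Suppose that
\[
\mu\int\nabla u\cdot\nabla(\phi-u)\ge\int g(u)(\phi-u)\qquad\text{for all }\phi\in K .
\]
Then $\mu>0$, and $u$ is a positive classical solution of $-\mu\Delta u=g(u)$.
\end{lemma}

\begin{proof}
Put $w=-ru'$ and $Z(r)=\int_0^rg(u(\tau))\tau\dd\tau$. Let $\xi$ be bounded and compactly supported in $(0,\infty)$, with $\xi\ge u'$. Then $\phi=u+\int_r^\infty\xi$ belongs to $K$, and the hypothesis reads $\int_0^\infty(\mu w-Z)\xi\dd r\ge0$. Hence $\mu w\ge Z$ a.e., with equality a.e. on $\{w>0\}$.

Suppose that $(r_1,r_2)$ is a maximal interval on which $Z<0$. There $w=0$, so $u$ is constant. Since $Z(r_1)=0$, the constant $g(u)$ is negative. Then $Z$ is decreasing and $r_2=+\infty$. This forces $u=0$ and $g(u)=0$ on the interval, a contradiction. So $Z\ge0$, and $\mu w=Z$ a.e.

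If $\mu=0$, then $g(u)\equiv0$, which is impossible because $g(t)<0$ for small $t>0$. So $\mu>0$. The equation holds in $\R^2\setminus\{0\}$, hence in $\R^2$, as points have zero capacity. Regularity is standard, and positivity follows from the strong maximum principle.
\end{proof}

We record some identities for a solution $v\in K^*$ of
\begin{equation}\label{loc}
-\Delta v=g(v),\qquad g(t)=f(t)-\lambda t,\qquad\lambda=Q(v)>0 .
\end{equation}
Define $\varrho(t)\ge0$ by $\pi\varrho(t)^2=|\{v>t\}|$, and put $w=-rv'$ and $\omega=(\lambda m(v)/\pi)^{1/2}$. The layer cake formula gives
\begin{equation}\label{poh}
2\int_0^\infty\varrho^2f\dd t=2\lambda\int_0^\infty\varrho^2t\dd t=\omega^2 .
\end{equation}
Since $w'=rg(v)$, we have $(w^2)'=2r^2g(v)|v'|$. Therefore
\begin{equation}\label{flux}
w(r)^2=2\int_{v(r)}^\infty\varrho^2g\dd t\le\omega^2,\qquad w(0)=w(+\infty)=0 .
\end{equation}

\subsection{Estimates of the mountain pass value}
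As in \cite[Section 2]{IMN}, we use Moser's functions \cite{Mo} with prescribed height:
\[
\zeta_{t,L}(x)=t\min\big\{1,L^{-1}\log^+(|x|^{-2})\big\},\qquad t,L>0 .
\]
They equal $t$ on a disc of area $\pi e^{-L}$, and
\begin{equation}\label{moser}
s(\zeta_{t,L})=\frac{4\pi t^2}L,\qquad m(\zeta_{t,L})\le\frac{2\pi t^2}{L^2},\qquad Q(\zeta_{t,L})\ge\frac{L^2}{t^2}e^{-L}F(t).
\end{equation}

\begin{lemma}\label{l:level}
We have $d\le\hM(\sigma)$. The inequality is strict if $c$ is large, or if $c^2\ell>\sigma M(\sigma)/(e\alpha^3)$.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1)$ and a large $t$. Let $L$ decrease from a large value to $(1-\eps)\alpha t^2$. By \eqref{moser} and $(f_2)$, the path $L\mapsto\zeta_{t,L}$ is admissible. Hence $d\le\hM(\sigma/(1-\eps))$, and so $d\le\hM(\sigma)$.

For $L\ge\alpha t^2$ we have $J(\zeta_{t,L})<\hM(\sigma)$. For $L=\alpha t^2-z$ with $0\le z\le\eps\alpha t^2$, we have $s(\zeta_{t,L})-\sigma=\sigma z/L$. Let $M_\eps$ be the maximum of $M$ on $[\sigma,\sigma/(1-\eps)]$. Then
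\[
J(\zeta_{t,L})\le\hM(\sigma)+\frac1{t^2}\left[\frac{\sigma M_\eps}{(1-\eps)\alpha}\,z-c^2(1-\eps)^2\alpha^2\,t^4e^{-\alpha t^2}F(t)\,e^z\right].
\]
Suppose that $c^2\ell>\sigma M(\sigma)/(e\alpha^3)$. Since $z\le e^{z-1}$, we can choose $\eps$ small and then $t$ large so that the bracket is negative for all $z\ge0$. Thus $d<\hM(\sigma)$.

Finally, fix $u\in K^*$ with $s(u)<\sigma$ and $Q(u)>0$. For large $c$ we have $J(u)\le0$, and the path $\theta\mapsto\theta u$ gives $d\le\hM(s(u))<\hM(\sigma)$.
\end{proof}

We also need to compare $d$ with the energy of a bubble placed on an element of the well. For a local minimizer, an estimate of this kind appears in \cite{CHTZ}.

\begin{lemma}\label{l:strict}
Suppose that $\ell>0$ or that $M$ is nondecreasing. Then
\[
d<\hM(s(u)+\sigma)-c^2Q(u)\qquad\text{for every }u\in\cW .
\]
\end{lemma}

\begin{proof}
Call the right-hand side $d(u)$. If $M$ is nondecreasing, then $d(u)\ge J(u)+\hM(\sigma)>d$.

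Suppose that $\ell>0$, and let $t\to\infty$ along a sequence with $F(t)\ge t^{-5}e^{\alpha t^2}$. Fix a small $\rho$ with $a:=u(\rho)>0$. Put $L=\alpha t^2-6\log t$, $r_t=\rho e^{-L/2}$ and $\tau=t-u(r_t)$. By \eqref{rad}, $u(r_t)=o(t)$, so $0<\tau\le t$. Let $\zeta=\zeta_{\tau,L}(\cdot/\rho)$. For $\theta\in[0,1]$,
\[
s(u+\theta\zeta)-s(u)\le\frac{4\pi}L\big[\tau^2+2\tau(u(r_t)-a)\big]\le\frac{4\pi}L(t-a)^2=\sigma-\frac{2a\sigma+o(1)}t .
\]
Moreover $\|\zeta\|_2\le C\rho/t$ and $F(u+\theta\zeta)\ge F(u)$. So $Q(u+\theta\zeta)\ge Q(u)-C\rho/t$, with $C$ independent of $\rho$ and $t$. It follows that
\[
J(u+\theta\zeta)\le d(u)-\frac{2a\sigma M_0-C\rho+o(1)}t .
\]
Since $a$ does not decrease as $\rho$ decreases, this is less than $d(u)$ for $\rho$ small and $t$ large. Also $\int F(u+\zeta)\ge\pi r_t^2F(t)\ge\pi\rho^2t$, so $J(u+\zeta)<0$ for large $t$. If $d(u)\le d$, the whole segment would lie in $\cW$, contradicting \eqref{well}.
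\end{proof}

\subsection{Weak limits in the potential well}
For $u\in K$ write $u(x)=U(y)$ with $y=\log|x|^2$. Let $y_0\in\R$, and let $a\in L^\infty(\R)$ vanish for large $y$. For $\theta$ such that $\operatorname{ess\,inf}(1+\theta a)>0$, define $u_\theta\in K$ by
\[
U_\theta(\psi_\theta(y))=U(y),\qquad\psi_\theta(y)=y_0+\int_{y_0}^y\frac{\mathrm d\eta}{1+\theta a(\eta)} .
\]
If $H(t)$ is a linear combination of $F(t)$ and $t^2$, a change of variables and the layer cake formula give
\begin{equation}\label{def}
s(u_\theta)=4\pi\int(1+\theta a)U'^2\dd y,\qquad\int H(u_\theta)=\pi\int e^{\psi_\theta}H'(U)|U'|\dd y .
\end{equation}
As $y\to-\infty$ we have $F(U)+U^2\le e^{o(|y|)}$. Hence the last integral may be differentiated in $\theta$ under the integral sign, to any order. The map $\theta\mapsto u_\theta$ is pointwise continuous and has continuous $H^1$-norm, so it is continuous in $H^1(\R^2)$.

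\begin{lemma}\label{l:weak}
Let $u_n\in\cW$, $\inf m(u_n)>0$ and $u_n\rightharpoonup u_0$ in $H^1(\R^2)$. Then
\begin{itemize}
\item[(i)] $\int F(u_n)\to\int F(u_0)$;
\item[(ii)] if $u_0\ne0$ and $\limsup J(u_n)<d$, then $u_0\in\cW$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If this fails, then by Fatou's lemma $\int F(u_n)\ge\int F(u_0)+2\delta$ along a subsequence, with $\delta>0$. Take $a=\mathbf 1_{(-\infty,0)}$, $y_0=0$ and $\theta\in[0,1]$. Then $u_{n,\theta}(r)=u_n(r^{1+\theta})$ for $r<1$, which is nondecreasing in $\theta$, and
\[
\partial_\theta e^{\psi_\theta}=\frac{|y|}{(1+\theta)^2}\,e^{\psi_\theta}\qquad(y<0).
\]
By \eqref{rad} and \eqref{def}, $\partial_\theta\log m(u_{n,\theta})\le C$. Fix $N>0$ and write
\[
\cF_n(\theta):=\int F(u_{n,\theta})=P_n(\theta)+\int F\big(\min\{u_{n,\theta},U_n(-N)\}\big),
\]
where $P_n(\theta)=\pi\int_{-\infty}^{-N}e^{\psi_\theta}f(U_n)|U_n'|\dd y$. Apply Lemma \ref{l:conv}(i) to $u_n$ and to $u_{n,1}$. For large $n$ and all $\theta\in[0,1]$ we get
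\[
P_n(\theta)\ge P_n(0)\ge\delta,\qquad\cF_n(\theta)-P_n(\theta)\le C_*:=1+\int F(u_{0,1}).
\]
Since $\cF_n'\ge\frac N4P_n$, this gives $(\log\cF_n)'\ge\frac{N\delta}{4(\delta+C_*)}$. Here $N$ is arbitrary and $Q(u_n)$ is bounded away from zero. So $\partial_\theta Q(u_{n,\theta})\to+\infty$ uniformly on $[0,1]$, while $\partial_\theta\hM(s(u_{n,\theta}))$ stays bounded. For large $n$, the function $J(u_{n,\theta})$ is therefore decreasing in $\theta$ and negative at $\theta=1$. This contradicts \eqref{well}.

(ii) Let $\phi$ lie on the segment from $u_n$ to $u_0$. By convexity and weak lower semicontinuity, $s(\phi)\le s(u_n)+o(1)$ and $m(\phi)\le m(u_n)+o(1)$. By dominated convergence and (i),
\[
\int F(\phi)\ge\int F(\min\{u_n,u_0\})=\int F(u_n)+o(1).
\]
So for large $n$ we have $J\le J(u_n)+o(1)<d$ on the whole segment.
\end{proof}

\subsection{Boundedness of the potential well}
We first estimate constrained local maximizers of $Q$.

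\begin{lemma}\label{l:stable}
Let $v\in K^*$ satisfy \eqref{loc} with $\lambda\ge e$. Suppose that $v$ is a local maximizer of $Q$ on $K^*\cap\{s=s(v)\}$. Then
\[
s(v)\le C+C\sqrt{m(v)\,\lambda\log\lambda},
\]
where $C$ depends only on $f$.
\end{lemma}

\begin{proof}
By $(f_2)$ there is $C_0\ge1$, depending only on $f$, such that
\[
2\lambda t\le e^{\alpha t^2/4}\quad\text{and}\quad g(t)\ge e^{\alpha t^2/2}\qquad\text{for }t\ge h:=C_0\sqrt{\log\lambda}.
\]
By \eqref{flux}, $\int_{\{v\le h\}}|\nabla v|^2\le2\pi h\omega$. It remains to show that $\int_{\{v>h\}}|\nabla v|^2\le C$. We may assume $v(0)>h$. For $0<r\le\varrho(h)$, the function $w$ is positive and increasing.

\smallskip
{\bf Step 1:} \emph{$wv\le C_1:=16/\alpha$ for $0<r\le\varrho(h)$.}
Take such a radius $r_0$, and put $t=v(r_0)$, $w_0=w(r_0)$ and $R^2=w_0/(\lambda t)$. From $w'=rg(v)$ we get $w_0\ge\frac12r_0^2e^{\alpha t^2/2}$, so $R^2\ge r_0^2e^{\alpha t^2/4}$. On $[r_0,R]$ we have $w\ge w_0-\lambda tR^2/2=w_0/2$. Hence
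\[
t\ge v(r_0)-v(R)\ge\frac{w_0}2\log\frac R{r_0}\ge\frac{\alpha w_0t^2}{16}.
\]

\smallskip
{\bf Step 2:} \emph{the second variation.}
From now on we regard $v$ and $w$ as functions of $y=\log r^2$. Then $w=-2v_y$ and $w_y=\frac12e^yg(v)$. Let $a$ be bounded with compact support and $\int aw^2\dd y=0$. Put $\chi(y)=\int_{y_0}^ya$. By \eqref{def}, $s(v_\theta)=s(v)$, so $Q(v_\theta)\le\lambda$ for small $\theta$. Using \eqref{def}, \eqref{flux} and an integration by parts, we find
\begin{align*}
0\ge\int\Big(F(v_\theta)-\frac\lambda2v_\theta^2\Big)&=\pi\int e^{\psi_\theta-y}ww_y\dd y=\frac\pi2\int\frac{\theta a}{1+\theta a}e^{\psi_\theta-y}w^2\dd y\\
&=-\frac\pi2\theta^2\int(a^2+a\chi)w^2\dd y+O(\theta^3).
\end{align*}
Thus
\begin{equation}\label{second}
\int(a^2+a\chi)w^2\dd y\ge0 .
\end{equation}

\smallskip
{\bf Step 3:} \emph{conclusion.}
Let $\bar y=\log\varrho(h)^2$, so that $\int_{\{v>h\}}|\nabla v|^2=\pi\int_{-\infty}^{\bar y}w^2\dd y$. By Step 1, $w\le C_1$ on $(-\infty,\bar y]$. As $y\to-\infty$ we have $w(y+7)/w(y)\to e^7$. Let $y_1$ be the smallest $y\le\bar y-14$ with $w(y+7)^2\le2w(y)^2$, and let $y_1=\bar y-14$ if there is none. Then $\int_{-\infty}^{y_1}w^2\le\frac12\int_{-\infty}^{y_1+7}w^2$, and so
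\[
\int_{-\infty}^{y_1}w^2\dd y\le\int_{y_1}^{y_1+7}w^2\dd y\le7C_1^2 .
\]
This finishes the proof if $y_1=\bar y-14$.

Otherwise put $p=w(y_1)^2$, $I_1=(y_1,y_1+7)$ and $I_2=(\bar y-7,\bar y)$. Then $p\le w^2\le2p$ on $I_1$. Suppose that $w^2\ge8p$ on $I_2$. With $a=w^{-2}(\mathbf 1_{I_1}-\mathbf 1_{I_2})$ and $y_0=y_1+7$, the left-hand side of \eqref{second} equals
\[
\int_{I_1\cup I_2}w^{-2}+\int_{I_1}\chi-\int_{I_2}\chi\le\frac7p+\frac7{8p}-\frac{49}{4p}+\frac{49}{16p}<0,
\]
which is impossible. So $w\le3w(y_1)$ on $(y_1,\bar y-7)$, and
\[
\int_{y_1}^{\bar y-7}w^2\dd y\le3w(y_1)\int_{y_1}^\infty w\dd y=6w(y_1)v(y_1)\le6C_1 .
\]
The interval $I_2$ contributes at most $7C_1^2$.
\end{proof}

\begin{lemma}\label{l:bounded}
We have $\sup_{\cW}s<+\infty$.
\end{lemma}

\begin{proof}
Suppose not. Since $\cW$ is connected, $s$ takes every positive value on it. Put
\[
\Phi(S):=\sup\{Q(u):u\in\cW,\ s(u)\le S\}.
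\]
This function is nondecreasing, and by \eqref{well}
\begin{equation}\label{Phi}
0\le\hM(S)-c^2\Phi(S)<d .
\end{equation}
In particular $\Phi(S)\to+\infty$. From now on $S$ is so large that $\Phi(S)>e$.

Choose $u_n\in\cW\cap S_c$ with $\limsup s(u_n)\le S$ and $Q(u_n)\to\Phi(S+)$, the right limit of $\Phi$ at $S$. By \eqref{Phi}, $\limsup J(u_n)<d$. By Lemma \ref{l:weak}, a weak limit point $u$ is nonzero, belongs to $\cW$, and satisfies $Q(u)\ge\Phi(S+)$ and $s(u)\le S$. Hence $\Phi$ is right continuous at $S$, and $\lambda:=\Phi(S)$ is attained at $u$.

Since $\cW$ is open in $K^*$, the function $u$ is a local maximizer of $Q$ on the convex set $K\cap\{s\le S\}$. So it maximizes the linear functional $Q'(u)$ on this set. Slater's condition holds at $0\in K$. By the Kuhn--Tucker theorem there is $\mu_1\ge0$ such that $\mu_1(s(u)-S)=0$ and $u$ maximizes $\phi\mapsto Q'(u)\phi-\mu_1s(\phi)$ on $K$. By \eqref{dQ}, Lemma \ref{l:cone} applies with $\mu=\mu_1m(u)$. Thus $\mu_1>0$ and $s(u)=S$, and a dilation $v$ of $u$ satisfies the hypotheses of Lemma \ref{l:stable}.

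By \eqref{dQ} and \eqref{loc}, $Q'(v)v=2S/m(v)$. Therefore, as $\eps\to0^+$,
\[
\Phi(S-\eps)\ge Q\big(\sqrt{1-\eps/S}\,v\big)=\Phi(S)-\frac\eps{m(v)}+o(\eps).
\]
So $\Phi$ is continuous. By Lemma \ref{l:stable}, for all large $S$ the upper left Dini derivative satisfies
\[
D^-\log\log\Phi(S)\le\frac1{m(v)\,\lambda\log\lambda}\le\frac C{S^2}.
\]
Hence $\log\log\Phi$ is bounded above, a contradiction.
\end{proof}

\subsection{The Palais--Smale condition near the well}

\begin{lemma}\label{l:nonconc}
Assume the hypotheses of Theorem \ref{t:ex}(ii). If $u_n\in\cW$ and $m(u_n)\to c^2$, then $\limsup\int_{B_\rho}|\nabla u_n|^2<\sigma$ for some $\rho>0$.
\end{lemma}

\begin{proof}
Suppose not. Along a subsequence, there are $\rho_n\to0$ with $\liminf\int_{B_{\rho_n}}|\nabla u_n|^2\ge\sigma$. By Lemma \ref{l:bounded} and \eqref{well}, we may assume that $u_n\rightharpoonup u_0$, that $s(u_n)$ converges, and that $\lambda_n:=Q(u_n)\to\lambda$. Lower semicontinuity outside small discs gives $\lim s(u_n)\ge s(u_0)+\sigma$. Hence $d\ge\hM(s(u_0)+\sigma)-c^2\lambda$. Since $d<\hM(\sigma)$, we have $\lambda>0$. By Lemma \ref{l:weak}(i), $u_0\ne0$ and $Q(u_0)\ge\lambda$. So
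\begin{equation}\label{contra}
d\ge\hM(s(u_0)+\sigma)-c^2Q(u_0)>J(u_0).
\end{equation}
We shall prove that $u_0\in\cW$, which contradicts Lemma \ref{l:strict}. To this end we exchange Dirichlet energy between the bubble and the tail of $u_n$, keeping $s$ fixed.

\smallskip
{\bf Step 1:} \emph{the deformation.}
Choose $\tau>0$ with $2\tau<\sup u_0$ and $f(t)\le\lambda t/4$ on $[0,3\tau]$. Choose $y_1<y_2$ with $U_0(y_1)=2\tau$ and $U_0(y_2)=\tau$. Let $\eta_n\to-\infty$ so slowly that $\eta_n\ge\log\rho_n^2$ and $U_n(2\eta_n)\le U_0(2\eta_n)+1$. Since $U_0(y)^2=o(|y|)$ as $y\to-\infty$,
\begin{equation}\label{slow}
e^{\eta_n}F(U_n(2\eta_n))\to0 .
\end{equation}
Define $u_{n,\theta}$ using $y_0=y_1$ and
\[
a=\mathbf 1_{(-\infty,\eta_n)}-q_n\mathbf 1_{(y_1,y_2)},\qquad q_n=\int_{-\infty}^{\eta_n}U_n'^2\Big/\int_{y_1}^{y_2}U_n'^2 .
\]
We may assume that $q_n\to q\in(0,+\infty)$. Let $|\theta|\le\theta_0$, with $\theta_0$ small and independent of $n$. Then $s(u_{n,\theta})=s(u_n)$ and $C^{-1}\le m(u_{n,\theta})\le C$. By \eqref{def},
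\[
D_n(\theta):=\frac{m(u_{n,\theta})}2\big(Q(u_{n,\theta})-\lambda_n\big)=\pi\int e^{\psi_\theta}\big(f(U_n)-\lambda_nU_n\big)|U_n'|\dd y .
\]
Note that $D_n(0)=0$. Write $D_n=P_n+R_n$, where $P_n=\pi\int_{-\infty}^{2\eta_n}e^{\psi_\theta}f(U_n)|U_n'|\dd y$.

\smallskip
{\bf Step 2:} \emph{a differential inequality.}
For $y<\eta_n$ put $L=\eta_n-y$. Then $\psi_\theta=\eta_n-L/(1+\theta)$, and
\[
\partial_\theta e^{\psi_\theta}=\frac{Le^{\psi_\theta}}{(1+\theta)^2},\qquad
\partial_\theta^2e^{\psi_\theta}=\Big(\frac L{(1+\theta)^2}-\frac2{1+\theta}\Big)\partial_\theta e^{\psi_\theta}.
\]
So $P_n''\ge N_nP_n'$ with $N_n\to+\infty$. Both derivatives above are bounded in absolute value by $Ce^{\eta_n-L/4}$. By \eqref{slow} and \eqref{rad}, the region $y<\eta_n$ therefore contributes to $R_n'$ and $R_n''$ at most
\[
Ce^{\eta_n}\big(F(U_n(2\eta_n))+1+|\eta_n|\big)=o(1)
\]
in absolute value. The region $\eta_n<y<y_1$ contributes nothing. For $y>y_1$ and large $n$,
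\[
\partial_\theta\psi_\theta=\frac{q_n(\min\{y,y_2\}-y_1)}{(1-q_n\theta)^2},\qquad-\lambda_nU_n\le f(U_n)-\lambda_nU_n\le-\frac\lambda2U_n .
\]
Moreover $\int_{y_2}^\infty e^yU_n|U_n'|\dd y\ge\frac12e^{y_2}U_n(y_2)^2$, and $\int e^yU_n|U_n'|\dd y=m(u_n)/(2\pi)$. Hence $R_n'\le-2\delta$ and $|R_n''|\le C$ for large $n$, with $\delta>0$ independent of $n$. It follows that $D_n''\ge N_n(D_n'+2\delta)-C$. So for large $n$,
\[
D_n''(\theta)\ge1\qquad\text{whenever }D_n'(\theta)\ge-\delta .
\]

\smallskip
{\bf Step 3:} \emph{conclusion.}
We may assume $\theta_0\le\delta$. If $D_n'(0)\ge0$, then $D_n'(\theta)\ge\theta$ on $[0,\theta_0]$. If $D_n'(0)<0$, then $D_n'(\theta)\le\theta$ on $[-\theta_0,0]$. Along a subsequence, we thus have $D_n(\theta)\ge\theta^2/2$ on one fixed interval $Y$ among these two. Hence
\[
J(u_{n,\theta})\le J(u_n)-C^{-1}\theta^2\qquad(\theta\in Y),
\]
and $u_{n,\theta}\in\cW$ for $\theta\in Y$. For fixed $\theta$, the sequence $u_{n,\theta}$ converges weakly to the deformation $u_{0,\theta}$ of $u_0$ defined by $a=-q\mathbf 1_{(y_1,y_2)}$. By Lemma \ref{l:weak}(ii), $u_{0,\theta}\in\cW$ for $\theta\in Y\setminus\{0\}$. Letting $\theta\to0$ gives $u_0\in\overline\cW$. By \eqref{contra} and \eqref{well}, $u_0\in\cW$.
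\end{proof}

Next we locate a Palais--Smale sequence near the well, following the idea of Ghoussoub and Preiss \cite{GP}. For $u\in K^*$ define the dilation invariant quantities
\[
\|\phi\|_u^2:=s(\phi)+\frac{m(\phi)}{m(u)},\qquad\beta(u):=\sup\{J'(u)(u-\phi):\phi\in K,\ \|u-\phi\|_u<1\}.
\]

\begin{lemma}\label{l:ps}
There are $u_n\in K\cap S_c$ and $\tilde u_n\in\cW$ with $\|u_n-\tilde u_n\|_{H^1}\to0$, $J(u_n)\to d$ and $\beta(u_n)\to0$.
\end{lemma}

\begin{proof}
For $\eta\in(0,1)$ consider the relatively closed set
\[
X=\Big\{u\in K^*:|J(u)-d|\le\eta^2,\ \inf_{\tilde u\in\cW}\|u-\tilde u\|_u\le3\eta\Big\}.
\]
By dilation invariance, it suffices to find $u\in X$ with $\beta(u)\le\eta$. Suppose there is none.

For each $u\in X$ there is then $\phi_u\in K$ such that $\|v-\phi_u\|_v<1$ and $J'(v)(v-\phi_u)>\eta$ for all $v$ near $u$. Glue these constant maps, and the identity map on $K^*\setminus X$, by a locally Lipschitz partition of unity. This gives a locally Lipschitz map $\Theta:K^*\to K$ with
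\[
\|\Theta(v)-v\|_v\le1,\qquad J'(v)(\Theta(v)-v)\le-\eta\mathbf 1_X(v).
\]
The flow $\dot v=\Theta(v)-v$ exists locally in $K^*$. Indeed, the contraction principle applies to
\[
v(\tau)=e^{-\tau}v(0)+\int_0^\tau e^{\tau'-\tau}\Theta(v(\tau'))\dd\tau',
\]
and the right-hand side lies in $K$. The flow is global, because $\|\nabla\dot v\|_2\le1$ and $\|\dot v\|_2\le\|v\|_2$. The same bounds give $\|v(\eta)-v(\tau)\|_{v(\tau)}\le3\eta$ for $0\le\tau\le\eta$.

Take an admissible path in $K^*$ with $\max J<d+\eta^2$, and let it flow for time $\eta$. The new path starts in $\cW$ and ends outside $\cW$. So it contains a boundary point $v(\eta)$ of $\cW$, where $J=d$. The flow line leading to this point lies in $X$. Hence $J(v(0))\ge d+\eta^2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:ex}}
Part (i) is contained in Lemmas \ref{l:mp} and \ref{l:level}.

For (ii), let $u_n$ be given by Lemma \ref{l:ps}. By Lemma \ref{l:bounded} we may assume that $u_n\rightharpoonup u_0$. By Lemma \ref{l:nonconc} applied to $\tilde u_n$, the sequence $u_n$ satisfies the hypothesis of Lemma \ref{l:conv}(ii). In particular $Q(u_n)\to\lambda:=2c^{-2}\int F(u_0)$. Given $\phi\in K$, use $u_n+\eps(\phi-u_n)$, with a small fixed $\eps$, in the definition of $\beta(u_n)$. By \eqref{dQ},
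\begin{equation}\label{vi}
M(s(u_n))\int\nabla u_n\cdot\nabla(u_n-\phi)+\int\big(Q(u_n)u_n-f(u_n)\big)(u_n-\phi)\le o(1).
\end{equation}
If $\lambda=0$, then $F(u_0)=0$, and so $f(u_0)=0$. Taking $\phi=0$ gives $s(u_n)\to0$, hence $d=0$, which is false. So $\lambda>0$. Taking $\phi=u_0$ gives
\[
M_0\,s(u_n-u_0)+\lambda\,m(u_n-u_0)\le o(1).
\]
Thus $u_n\to u_0$ in $H^1(\R^2)$, $u_0\in\overline{\cW_c}$ and $I(u_0)=\gamma_c$. Passing to the limit in \eqref{vi} and applying Lemma \ref{l:cone} with $\mu=M(s(u_0))$, we see that $u_0$ is a positive solution of \eqref{eq}--\eqref{mass}.\hfill$\square$

\section{The case $\ell<+\infty$}\label{s:non}

\subsection{Some preliminaries}
Let $(u,\lambda)$ solve \eqref{eq}--\eqref{mass}. Following Azzollini \cite{A}, put $v(x)=u(\sqrt{M(s(u))}\,x)$. Then
\begin{equation}\label{resc}
-\Delta v+\lambda v=f(v),\qquad s(v)=s(u),\qquad m(v)=\frac{c^2}{M(s(u))}\le\frac{c^2}{M_0}.
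\end{equation}
The Pohozaev identity reads $\lambda=Q(v)$. If $\lambda=0$, then $f(v)=0$ and $v$ is harmonic, which is impossible. So $\lambda>0$. Testing with the negative part of $v$ and using the strong maximum principle, we get $v>0$. Also $v\to0$ at infinity, by elliptic regularity.

If $v$ is radial, then $v\in K$. Otherwise $v'(r_1)>0$ for some $r_1$. Let $r_0\ge0$ be the last zero of $v'$ before $r_1$, and take $r_2>r_1$ with $v(r_2)=v(r_0)$. The function $E=\frac12v'^2+F(v)-\frac\lambda2v^2$ satisfies $E'=-v'^2/r$, so $E(r_2)<E(r_0)$. But $E(r_2)-E(r_0)=\frac12v'(r_2)^2\ge0$.

We also use the following theorem of Li and Ni \cite{LN}. If $g\in C^1$ and $g'(t)\le0$ for small $t>0$, then every positive classical solution of $-\Delta v=g(v)$ that vanishes at infinity is radial about some point. When $f\in C^1$, we have $f'(0)=0$, so every solution is radial after a translation.

\subsection{Solutions of small mass}

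\begin{lemma}\label{l:small}
Let $\ell<+\infty$, and let $v_n\in K^*$ satisfy \eqref{loc} with $\lambda=\lambda_n$.
\begin{itemize}
\item[(i)] If $m(v_n)\to0$ and $s(v_n)$ is bounded, then $\dfrac{s(v_n)-\sigma}{\lambda_nm(v_n)}\to+\infty$.
\item[(ii)] If $(f_6)$ holds, then $m(v_n)$ cannot tend to $0$.
\end{itemize}
\end{lemma}

\begin{proof}
We drop the index $n$, and assume in both cases that $m=m(v)\to0$. Constants do not depend on $n$. With the notation of \eqref{poh}--\eqref{flux}, put
\[
z(t):=\Big(2\int_t^\infty\varrho^2g\dd\tau\Big)^{1/2}\le\omega ,
\]
so that $w=z(v)$. Then
\begin{equation}\label{ids}
s(v)=2\pi\int_0^\infty z\dd t,\qquad\int_{\{v>t\}}f(v)=2\pi z(t)+\lambda\int_{\{v>t\}}v,\qquad\varrho(t)^2\le\frac m{\pi t^2}.
\end{equation}
In case (i) let $T=1$. In case (ii) put $\varphi(t)=2\alpha t-k/t$, and fix $T\ge1$ so that
\begin{equation}\label{phi}
F\le f/\varphi,\qquad\varphi(t)\ge\alpha t,\qquad0<\varphi'\le3\alpha\qquad\text{on }[T,\infty).
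\end{equation}

\smallskip
{\bf Step 1:} \emph{$\omega\to0$.}
Suppose that $\omega\ge\omega_0>0$ along a subsequence. In case (i), the Gagliardo--Nirenberg inequality gives $\int_{\{v>t\}}v^2\le t^{-2}\|v\|_4^4\le Cm/t^2$. So by \eqref{poh}, \eqref{ids} and $(f_1)$,
\[
z(t)^2=\omega^2-2\lambda\int_t^\infty\varrho^2\tau\dd\tau-2\int_0^t\varrho^2f\dd\tau\ge\omega^2(1-Ct^{-2})-C_tm ,
\]
where $C_t$ is locally bounded in $t$. By Fatou's lemma $s(v)\to+\infty$, a contradiction. In case (ii), for fixed $t\ge T$, \eqref{ids} and \eqref{phi} give
\[
\frac\pi2\omega^2=\int F(v)\le C_tm+\frac1{\alpha t}\Big(2\pi\omega+\frac{\pi\omega^2}t\Big).
\]
Dividing by $\omega^2$ and letting first $n$ and then $t$ tend to infinity, we again reach a contradiction.

\smallskip
{\bf Step 2:} \emph{the size of the level sets.}
Let $R=\lambda^{-1/2}$, so that $R^2\omega^2=m/\pi$. By \eqref{ids}, $\varrho(t)\le R\omega/t$. Since $-rv'\le\omega$, we also have $\varrho(t)\le Re^{1-t/\omega}$ for $t\ge\omega$. These two bounds give, for all $t\ge0$,
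\begin{equation}\label{tails}
\lambda\int_t^\infty\varrho^2\tau\dd\tau\le C\omega^2e^{-t/\omega},\qquad\int_t^\infty\varrho^2\tau^3\dd\tau\le Cm\,\omega^2e^{-t/\omega}.
\end{equation}
Define $W\ge0$ by $W^2=2\int_T^\infty\varrho^2f\dd t$. Since $f(t)\le Ct^3$ on $[0,T]$, \eqref{poh} and \eqref{tails} yield
\[
W=\omega(1+O(m)),\qquad z(t)\le W(1+Cme^{-t/\omega}).
\]
Integrating $-rv'=z(v)$ again, we get for $\omega\le t<v(0)$
\[
\log\frac{\varrho(\omega)}{\varrho(t)}\ge\frac1W\int_\omega^t(1-Cme^{-\tau/\omega})\dd\tau\ge\frac tW-C .
\]
Put $t_*=2/(\alpha W)$, so that $2\pi Wt_*=\sigma$. Since $\varrho(\omega)\le R$, we have shown that
\begin{equation}\label{sharp}
\varrho(t)^2\le CmW^{-2}e^{-\alpha t_*t}\qquad(t\ge\omega).
\end{equation}

\smallskip
{\bf Step 3:} \emph{the flux is produced above the height $t_*$.}
Put $\nu(t)=2W^{-2}\int_T^t\varrho^2f\dd\tau$ for $t\ge T$, and $\nu(t)=0$ for $t\le T$. Fix $N>0$ and let $t_N=t_*+NW$. Since $\ell<+\infty$, for $T\le t\le t_N$ we have
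\[
b(t):=e^{-\alpha t_*t}F(t)\le Ct^{-4}e^{-\alpha t(t_*-t)}\le Ce^{-1/W}+C_NW^4e^{-(t_N-t)/W}.
\]
Here the first term covers $t\le t_*/2$. The second covers $t_*/2\le t\le t_*$, where $\alpha t\ge1/W$, and also $t_*\le t\le t_N$, where $\alpha t(t-t_*)\le C_N$. By \eqref{sharp} and an integration by parts,
\begin{equation}\label{nu}
\nu(t)\le\frac{Cm}{W^4}\Big(b(t)+\frac2W\int_T^tb\dd\tau\Big)\le C_Nm\big(e^{-(t_N-t)/W}+W^3\big)\qquad(T\le t\le t_N).
\end{equation}
By \eqref{tails}, $z(t)^2\ge W^2(1-\nu(t)-Ce^{-t/\omega})$. Since $\sqrt x\ge x$ on $[0,1]$,
\begin{equation}\label{zlow}
z(t)\ge W\big(1-\nu(t)-Ce^{-t/\omega}\big)\qquad(t\ge0).
\end{equation}

\smallskip
{\bf Step 4:} \emph{proof of (i).}
Integrate \eqref{zlow} over $[0,t_N]$ and use \eqref{nu}. This gives
\[
s(v)\ge2\pi W(t_N-CW-C_NmW)=\sigma+2\pi W^2(N-C-o(1)),
\]
with $C$ independent of $N$. Since $\lambda m=\pi\omega^2\sim\pi W^2$ and $N$ is arbitrary, (i) follows.

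\smallskip
{\bf Step 5:} \emph{proof of (ii).}
Take $N>k/4$. By the definition of $W$ and \eqref{phi},
\begin{equation}\label{last}
\begin{split}
\frac\pi2W^2&=\int_{\{v>T\}}\big(F(v)-F(T)\big)\\
&\le\frac1{\varphi(t_N)}\int_{\{v>T\}}f(v)+\int_{\{T<v<t_N\}}f(v)\Big(\frac1{\varphi(v)}-\frac1{\varphi(t_N)}\Big).
\end{split}
\end{equation}
We have $z(T)\le W$, and $\lambda\int_{\{v>T\}}v\le Ce^{-T/\omega}$ by Step 2. So by \eqref{ids}, $\int_{\{v>T\}}f(v)\le2\pi W+o(W^3)$.

By \eqref{nu} and \eqref{zlow}, $z\ge W/2$ on $[T,t_N]$ for large $n$. On these levels the coarea formula transforms $f(v)\dd x$ into $2\pi\varrho^2fz^{-1}\dd t\le2\pi W\dd\nu$. Integrating by parts and using \eqref{nu}, we bound the last integral in \eqref{last} by
\[
2\pi W\int_T^{t_N}\frac{\nu\varphi'}{\varphi^2}\dd t\le CW\int_T^{t_N}\frac{\nu(t)}{t^2}\dd t\le C_NmW^4=o(W^4).
\]
Finally, $W\varphi(t_N)\ge4+2\alpha(N-\frac k4)W^2$. Dividing \eqref{last} by $\frac\pi2W^2$, we obtain
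\[
1\le1-\frac\alpha2\Big(N-\frac k4\Big)W^2+o(W^2),
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{t:non} and \ref{t:main}}

\begin{proof}[Proof of Theorem \ref{t:non}]
(i) Let $u_n$ be radial solutions with $c_n\to0$ and $s_n:=s(u_n)\le S$, and define $v_n$ as in \eqref{resc}. By Lemma \ref{l:small}(i), for large $n$ we have $s_n>\sigma$ and
\[
2I(u_n)=\hM(s_n)-M(s_n)\lambda_nm(v_n)\ge\hM(\sigma)+M_0(s_n-\sigma)-C\lambda_nm(v_n)>\hM(\sigma).
\]

(ii) This follows from \eqref{resc}, Lemma \ref{l:small}(ii) and, when $f\in C^1$, the theorem of Li and Ni.

(iii) Fix $T>1$ with $\alpha T^2>2$, and put $\tilde F(t)=At^{-4}e^{\alpha t^2}$ for $t\ge T$. Take $A$ so large that $\tilde F>F$ on $[T,\infty)$ and $\tilde F'(T)>f(T)$. Extend $\tilde F$ to a $C^1$ function such that $\tilde F-F$ vanishes on $(-\infty,1]$ and is nondecreasing on $[1,T]$. Then $\tilde f=\tilde F'$ satisfies $(f_1)$, $(f_2)$ and $(f_6)$, with $\tilde\ell=A\in(0,+\infty)$.

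By (ii), there is $c_0>0$ such that the problem for $\tilde f$ has no radial solution when $c\le c_0$. By Theorem \ref{t:ex}, its mountain pass level equals $\frac12\hM(\sigma)$ for these $c$. Since $F\le\tilde F$, Lemmas \ref{l:mp} and \ref{l:level} give $\gamma_c=\frac12\hM(\sigma)$ for $c\le c_0$.

For such $c$ we have $J_c\ge J_{c_0}$ and $d_c=d_{c_0}$. So the well $\cW$ for $c$ is contained in the well for $c_0$. By Lemma \ref{l:bounded}, there is $S$ such that $s\le S$ on $\overline{\cW_c}$ for all $c\le c_0$. Now (i) excludes solutions of mountain pass type for $c<\min\{c_0,c_S\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $\ell=+\infty$, then (ii), (iii) and (iv) hold by Theorem \ref{t:ex}. If $\ell<+\infty$, then (ii) and (iii) fail by Theorem \ref{t:non}(iii). If in addition $f\in C^1$ satisfies $(f_6)$, then (iv) fails by Theorem \ref{t:non}(ii).
\end{proof}

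\subsection{Proof of Proposition \ref{p:ex}}
Let $M\equiv1$. Consider first $f(t)=t^5e^{a(t)t^2}$, where $a$ is smooth, positive, nondecreasing and equal to a constant $\alpha'$ for large $t$. Theorem \ref{t:ex}, with $\alpha'$ in place of $\alpha$, gives a positive solution $u_c\in K$ with $I(u_c)=\gamma_c<2\pi/\alpha'$ for every $c>0$. We claim that
\begin{equation}\label{sup}
\sup\{u_c(0):1/j\le c\le j\}<+\infty\qquad\text{for every }j\ge1 .
\end{equation}

The argument is the usual one under $(f_4)$ and $(f_5)$; compare \cite[Section 2.4]{ZZZ}. Since $tf(t)\ge6F(t)$, every solution satisfies $s(u)=\int(f(u)u-2F(u))\ge4\int F(u)$, and so $I(u)\ge s(u)/4$. Let $u_n=u_{c_n}$ with $c_n\in[1/j,j]$. Then $s(u_n)$, $\int f(u_n)u_n$ and the multipliers are bounded. Along a subsequence, $u_n\rightharpoonup u_0$, where $u_0$ solves \eqref{eq} away from the origin and hence in $\R^2$. Thus $I(u_0)\ge0$. Since $F(t)=o(tf(t))$ at infinity, Lemma \ref{l:conv}(i) gives $\int F(u_n)\to\int F(u_0)$. Hence
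\[
\limsup s(u_n-u_0)\le2\gamma_{1/j}-2I(u_0)<4\pi/\alpha' .
\]
By Lemma \ref{l:conv}(ii), $f(u_n)\le Cr^{\eps-2}$ in a fixed disc, so $-ru_n'\le Cr^\eps$ there. This bounds $u_n(0)$ and proves \eqref{sup}.

Now choose $0<\alpha_1<\alpha_2<\cdots$ with $\alpha_j\to\alpha$, and put $a_1\equiv\alpha_1$ and $T_0=0$. Suppose that $a_j$ has been defined and equals $\alpha_j$ on $[T_{j-1}+1,\infty)$. Choose $T_j$ larger than $T_{j-1}+1$, than $(\alpha-\alpha_{j+1})^{-1}$, and than the supremum \eqref{sup} for $a=a_j$. Let $a_{j+1}$ be smooth and nondecreasing, equal to $a_j$ on $[0,T_j]$ and to $\alpha_{j+1}$ on $[T_j+1,\infty)$.

Put $a=\lim a_j$ and $f(t)=t^5e^{a(t)t^2}$. Then $f\in C^1$ satisfies $(f_1)$ and $(f_2)$. For $t\ge T_1$ we have $a(t)\le\alpha-1/t$, so $F(t)\le t^6e^{\alpha t^2-t}$ and $\ell=0$. For $c\in[1/j,j]$, the solution obtained with $a_j$ takes values in $[0,T_j]$, where $a=a_j$. It is therefore a solution for $f$.\hfill$\square$

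\begin{thebibliography}{99}

\bibitem{AdT} Adimurthi and C. Tintarev, On compactness in the Trudinger--Moser inequality, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 13 (2014), 399--416.

\bibitem{AJM} C. O. Alves, C. Ji and O. H. Miyagaki, Normalized solutions for a Schr\"odinger equation with critical growth in $\R^N$, \emph{Calc. Var. Partial Differential Equations} 61 (2022), Paper No. 18.

\bibitem{AP} F. V. Atkinson and L. A. Peletier, Ground states and Dirichlet problems for $-\Delta u=f(u)$ in $\R^2$, \emph{Arch. Rational Mech. Anal.} 96 (1986), 147--165.

\bibitem{A} A. Azzollini, The elliptic Kirchhoff equation in $\R^N$ perturbed by a local nonlinearity, \emph{Differential Integral Equations} 25 (2012), 543--554.

\bibitem{Cao} D. M. Cao, Nontrivial solution of semilinear elliptic equation with critical exponent in $\R^2$, \emph{Comm. Partial Differential Equations} 17 (1992), 407--435.

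\bibitem{CHTZ} D. Cassani, L. Huang, C. Tarsi and X. Zhong, The mass-mixed case for normalized solutions to NLS equations in dimension two, arXiv:2407.10258.

\bibitem{CLY} X. Chang, M. Liu and D. Yan, Normalized ground state solutions of nonlinear Schr\"odinger equations involving exponential critical growth, \emph{J. Geom. Anal.} 33 (2023), Paper No. 83.

\bibitem{CRTY} S. Chen, V. D. R\u adulescu, X. Tang and S. Yuan, Normalized solutions for Schr\"odinger equations with critical exponential growth in $\R^2$, \emph{SIAM J. Math. Anal.} 55 (2023), 7704--7740.

\bibitem{dMR} D. G. de Figueiredo, O. H. Miyagaki and B. Ruf, Elliptic equations in $\R^2$ with nonlinearities in the critical growth range, \emph{Calc. Var. Partial Differential Equations} 3 (1995), 139--153.

\bibitem{dR} D. G. de Figueiredo and B. Ruf, Existence and non-existence of radial solutions for elliptic equations with critical exponent in $\R^2$, \emph{Comm. Pure Appl. Math.} 48 (1995), 639--655.

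\bibitem{GP} N. Ghoussoub and D. Preiss, A general mountain pass principle for locating and classifying critical points, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 6 (1989), 321--330.

\bibitem{IMN} S. Ibrahim, N. Masmoudi and K. Nakanishi, Trudinger--Moser inequality on the whole plane with the exact growth condition, \emph{J. Eur. Math. Soc.} 17 (2015), 819--835.

\bibitem{IMNS} S. Ibrahim, N. Masmoudi, K. Nakanishi and F. Sani, Sharp threshold nonlinearity for maximizing the Trudinger--Moser inequalities, arXiv:1902.00958.

\bibitem{J} L. Jeanjean, Existence of solutions with prescribed norm for semilinear elliptic equations, \emph{Nonlinear Anal.} 28 (1997), 1633--1659.

\bibitem{JL} L. Jeanjean and S.-S. Lu, A mass supercritical problem revisited, \emph{Calc. Var. Partial Differential Equations} 59 (2020), Paper No. 174.

\bibitem{LN} Y. Li and W.-M. Ni, Radial symmetry of positive solutions of nonlinear elliptic equations in $\R^n$, \emph{Comm. Partial Differential Equations} 18 (1993), 1043--1054.

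\bibitem{Mo} J. Moser, A sharp form of an inequality by N. Trudinger, \emph{Indiana Univ. Math. J.} 20 (1971), 1077--1092.

\bibitem{Z} X. Zeng, J. J. Zhang, Y. Zhang and X. Zhong, On the Kirchhoff equation with prescribed mass and general nonlinearities, arXiv:2112.10293.

\bibitem{ZZZ} J. Zhang, J. J. Zhang and X. Zhong, Normalized solutions to Kirchhoff type equations with a critical growth nonlinearity, arXiv:2210.12911.

\end{thebibliography}

\end{document}
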